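\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\title{Long paths from any vertex of an Eulerian digraph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Sudakov and Tomon proved that every vertex of a connected Eulerian digraph with average degree $d$ is the start of a directed path of length $\Omega(d^{1/2+1/40})$. Bai and Wu recently improved this to $\Omega(d)$ by settling a conjecture of Bollob\'as and Scott on cycles. In this paper we give a one-page proof of the first result, with the stronger bound $d^{2/3}/4$, by estimating increasing paths in a random ordering of the vertices. A separate and slightly longer argument recovers the linear bound.
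\end{abstract}

\section{Introduction}

How long a path can be forced by density alone? For undirected graphs the answer goes back to Erd\H os and Gallai \cite{EG59}: average degree $d$ guarantees a path of length at least $d$. Nothing of the kind holds for digraphs, since a complete bipartite graph can be oriented so that each vertex is a source or a sink. The question becomes interesting again when the degrees are balanced.

Our digraphs have no loops or parallel edges, although both $uw$ and $wu$ may be edges. Paths and cycles are directed, and their length is their number of edges. A digraph $G$ is \emph{Eulerian} if each vertex has as many inneighbours as outneighbours. This common number is the \emph{degree} of the vertex, so the average degree is $e(G)/|V(G)|$. Much of the work on these digraphs was prompted by the following conjecture.

\begin{conjecture}[Bollob\'as--Scott \cite{BS96}]\label{con:cycle}
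Every Eulerian digraph with average degree $d>0$ has a cycle of length $\Omega(d)$.
\end{conjecture}

Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} found a cycle of length $\Omega(d^{1/2})$. They also suggested that, in the connected case, a path of length $\Omega(d)$ starts at every vertex. The first improvement on the exponent $1/2$ for this problem was the following.

\begin{theorem}[Janzer--Sudakov--Tomon \cite{JST}]\label{thm:JST}
There is a constant $c>0$ such that every vertex of a connected Eulerian digraph with average degree at least $d$ is the start of a path of length at least $cd^{1/2+1/40}$.
\end{theorem}

When the first vertex may be chosen freely, Knierim, Larcher and Martinsson \cite{KLM} obtained length $d/(\log d+1)$. Mubayi and Verstra\"ete \cite{MV} then reached the sharp bound $d$, by an averaging argument which they credit to GPT-6 Astra; see also Riordan and Scott \cite{RS}. These results do not allow one to prescribe the first vertex. Very recently, Bai and Wu \cite{BW} proved a weighted form of Conjecture~\ref{con:cycle}, and deduced a linear bound in Theorem~\ref{thm:JST}.

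As far as we know, \cite{JST} and \cite{BW} contain the only proofs of Theorem~\ref{thm:JST}. The former is an induction on $d$ which establishes high connectivity and then constructs and reroutes a random initial segment. The latter applies a weighted version of the averaging argument to a random induced subgraph. That subgraph is not Eulerian, and its imbalance is controlled by a cut estimate resting on a delicate inequality for random matrices. Our main result is a proof which needs none of these steps except the unweighted averaging.

\begin{theorem}\label{thm:main}
Let $G$ be a connected Eulerian digraph with average degree at least $d$, and let $v\in V(G)$. Then some path starting at $v$ has length at least $d^{2/3}/4$.
\end{theorem}

This gives Theorem~\ref{thm:JST} with $c=1/4$. Indeed, for $d\geq 1$ we have $d^{2/3}\geq d^{1/2+1/40}$, and for $0<d<1$ a single edge leaving $v$ is enough.

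The whole proof is in Sections~\ref{sec:key} and~\ref{sec:proofs}. Independently of it, we show in Section~\ref{sec:linear} that the linear bound of Bai and Wu for paths can also be obtained without their cut estimate.

\begin{theorem}\label{thm:linear}
Under the assumptions of Theorem~\ref{thm:main}, some path starting at $v$ has at least $d/7$ vertices.
\end{theorem}

In an Eulerian digraph, equally many edges enter and leave any set of vertices. No edge leaves the set of vertices reachable from $v$, so no edge enters it. Hence, if the digraph is connected, every vertex is reachable from $v$.

\section{Overview of the proof}

Order the vertices at random and consider only the paths that follow this order. We estimate in two ways how long such a path from a given vertex $u$ can be.

For the lower bound, we show that the expected length is $\Omega(d)$ on average over $u$. This is the averaging argument of Mubayi and Verstra\"ete \cite{MV}, which Bai and Wu \cite[Lemma 3.2]{BW} adapted to paths that follow the order. We prove the case we need by comparing vertices that are consecutive in the ordering.

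The new step is the upper bound. Suppose that all paths from $v$ have length at most $L$, and fix a path $P$ from $v$ to $u$. A path $Q$ from $u$ may be much longer than $L$, but only by returning to $P$ again and again, each time closer to $v$. Between two such returns it makes at most $L$ steps, since otherwise we could prefix that stretch with an initial segment of $P$. If $Q$ is increasing, then the points of return form a \emph{decreasing} sequence along $P$. As $P$ was fixed in advance, we expect only $O(\sqrt L)$ of them. Thus $Q$ has expected length $O(L^{3/2})$, and so $d=O(L^{3/2})$.

\section{The key lemmas and a preliminary estimate}\label{sec:key}

Let $G$ be a digraph on $n$ vertices, and choose a linear ordering of $V(G)$ uniformly at random. A path is \emph{increasing} if each of its edges goes from an earlier vertex to a later one. Write $\ell(u)$ for the maximum length of an increasing path starting at $u$, and set
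\[
F(u)=\E\big[\ell(u)\mid u\text{ is first in the ordering}\big].
\]

\begin{lemma}\label{lem:lower}
If $G$ is Eulerian, then $e(G)\leq 2\sum_{u\in V(G)}F(u)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $L$ be the maximum length of a path in $G$ starting at $v$. Then $F(u)\leq 4L^{3/2}$ for every vertex $u$ reachable from $v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All vertices are reachable from $v$, so the two lemmas give $dn\leq e(G)\leq 8L^{3/2}n$. Hence $L\geq d^{2/3}/4$.
\end{proof}

We shall use one standard estimate on random permutations (compare \cite{Ham,LP}), whose proof we include.

\begin{lemma}\label{lem:decreasing}
Let $s$ be the number of terms in a longest decreasing subsequence of a uniformly random permutation of $k$ elements. Then $\E s\leq 3\sqrt k$.
\end{lemma}

\begin{proof}
The permutation has at least $2^s$ decreasing subsequences, counting the empty one. By Jensen's inequality,
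\[
2^{\E s}\leq \E\, 2^s\leq \sum_{j=0}^k\binom kj\frac1{j!}\leq \bigg(\sum_{j\geq 0}\frac{k^{j/2}}{j!}\bigg)^2=e^{2\sqrt k}\leq 2^{3\sqrt k}.\qedhere
\]
\end{proof}

\section{The proofs of the key lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $g(u)=\E\,\ell(u)$, and for $w\neq u$ let
\begin{align*}
a(u,w)&=\E\big[\ell(u)\mid w\text{ comes immediately after }u\big],\\
b(u,w)&=\E\big[\ell(u)\mid w\text{ comes immediately before }u\big].
\end{align*}
Each of these conditions has probability $1/n$, as does the event that $u$ is first. Also, $\ell(u)=0$ when $u$ is last. Conditioning on the successor of $u$, and then on its predecessor, we find that $ng(u)=\sum_{w\neq u}a(u,w)=F(u)+\sum_{w\neq u}b(u,w)$. Therefore
\begin{equation}\label{eq:sums}
\sum_{w\neq u}\big(a(u,w)-b(u,w)\big)=F(u),\qquad \sum_{w\neq u}\big(g(u)-b(u,w)\big)=F(u)-g(u)\leq F(u).
\end{equation}

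All summands in \eqref{eq:sums} are non-negative. Indeed, moving $w$ to the place immediately before $u$ cannot increase $\ell(u)$. The result of this move is uniform among the orderings with $w$ immediately before $u$, whether we begin with a uniformly random ordering or with one conditioned to have $w$ immediately after $u$.

Now let $uw$ be an edge. If $w$ comes immediately after $u$, then $\ell(u)\geq 1+\ell(w)$. Hence $a(u,w)\geq 1+b(w,u)$. Since $b(u,w)\leq g(u)$, it follows that
\[
1\leq \big(a(u,w)-b(u,w)\big)+\big(g(u)-g(w)\big)+\big(g(w)-b(w,u)\big).
\]
Sum this over all edges $uw$. The middle terms cancel because $G$ is Eulerian, and by \eqref{eq:sums} each of the other two terms contributes at most $\sum_uF(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix a path $P$ from $v$ to $u$, and for $x\in V(P)$ let $P_x$ be its segment from $v$ to $x$. Condition on $u$ being first. The other vertices of $P$, of which there are at most $L$, are still in uniformly random order. List them as they occur along $P$, and let $s$ be the number of terms in a longest decreasing subsequence of this list. It suffices to show that $\ell(u)\leq (s+1)L$, as Lemma~\ref{lem:decreasing} then gives $F(u)\leq (3\sqrt L+1)L\leq 4L^{3/2}$.

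Let $Q$ be an increasing path starting at $u$. Call a vertex $x\in V(P)\cap V(Q)$ a \emph{record} if no vertex preceding $x$ on $Q$ lies on $P_x$. In particular, $u$ is a record. The paths $P$ and $Q$ visit the records in opposite orders, so the records decrease along $P$, and there are at most $s+1$ of them. Cut $Q$ at the records into at most $s+1$ subpaths, each starting at a record and having no record as an inner vertex.

Let $R$ be one of these subpaths, starting at $x$. If $R$ meets $P_x$ only in $x$, then $P_x$ followed by $R$ is a path from $v$, so $R$ has length at most $L$. Otherwise, the first vertex at which $R$ returns to $P_x$ is a record, and hence is the last vertex of $R$. In this case $P_x$ has at least one edge, and $P_x$ followed by all but the last edge of $R$ is a path from $v$. Again $R$ has length at most $L$. Thus $Q$ has length at most $(s+1)L$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:JST}.

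\section{A linear bound}\label{sec:linear}

We now prove Theorem~\ref{thm:linear}. As in \cite{BW}, we reserve a random half of the vertices for making connections from $v$. The difference is that we absorb only the vertices which this half lets us reach, and then start again with a fresh random set. The resulting quantities are monotone, so no estimate for the imbalance of a random subgraph is needed.

Let $k$ be the maximum number of vertices on a path starting at $v$. For $X\subset V(G)$, let $\vol(X)$ be the sum of the degrees in $X$, and let $\partial(X)$ be the number of edges leaving $X$, which is also the number entering it. We abbreviate $X\cup\{w\}$ and $X\setminus\{w\}$ to $X+w$ and $X-w$. Call a set $Z$ \emph{rooted} if each of its vertices can be reached from $v$ by a path inside $Z$.

Fix a rooted set $Z\neq V(G)$, possibly empty, and put $W=V(G)\setminus Z$. For $A\subset W$ and $u\in W$, an \emph{$A$-route to $u$} is a path from $v$ to $u$ whose vertices other than $u$ lie in $Z\cup A$. Let $Y(A)$ be the set of vertices of $W$ that have an $A$-route. Then $Y(A)$ is non-empty and $Z\cup Y(A)$ is rooted. Moreover, whether $u\in Y(A)$ does not depend on whether $u\in A$. In the next two lemmas, $A$ is a uniformly random subset of $W$ and $Y=Y(A)$.

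\begin{lemma}\label{lem:cut}
$\E\,\partial(Z\cup Y)\leq \E|Y|$.
\end{lemma}

\begin{lemma}\label{lem:volume}
$\E\vol(Y)\leq 3k\,\E|Y|+2k\big(\partial(Z)+\E\,\partial(Z\cup Y)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $Z$ be a largest rooted set with $\vol(Z)+2k\,\partial(Z)\leq 7k|Z|$; the empty set is a candidate. If $Z\neq V(G)$, then the two lemmas give
\[
\E\big[\vol(Z\cup Y)+2k\,\partial(Z\cup Y)\big]\leq \vol(Z)+2k\,\partial(Z)+7k\,\E|Y|\leq 7k\,\E|Z\cup Y|.
\]
So $Z\cup Y$ is a larger candidate for some choice of $A$, a contradiction. Hence $Z=V(G)$, and $e(G)=\vol(Z)\leq 7k|V(G)|$.
\end{proof}

The injection in the following proof is taken from \cite[Lemma 3.1]{BW}.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Fix $w\in W$, and consider the pairs $(A,u)$ for which $uw$ is an edge leaving $Z\cup Y(A)$. For such a pair, some path from $v$ to $u$ has all its vertices other than $u$ in $Z\cup A$. As $w\notin Y(A)$, it follows that $u\in W\setminus A$, that $w$ has an $(A+u)$-route, and that all such routes pass through $u$. Since $uw$ is an edge, $u$ is the penultimate vertex of any shortest one. Thus the set $A+u$ determines the pair, and the number of pairs is at most the number of sets $A'$ with $w\in Y(A')$. Divide by $2^{|W|}$ and sum over $w$.
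\end{proof}

The last proof is another variant of the averaging argument, using the Margulis--Russo formula as in \cite{MV}.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Let $A,S\subset W$ be disjoint. For $u\in Y(A)$, let $f_u(A,S)$ be the maximum length of a path starting at $u$ whose other vertices lie in $S$. For all other $u\in V(G)$, let $f_u(A,S)=0$. The function $f_u$ is non-decreasing in both arguments. It is at most $k-1$, because an $A$-route to $u$ followed by such a path is a path from $v$.

For $0\leq t\leq 1/2$, place each vertex of $W$ independently in $A$ with probability $1/2$, in $S$ with probability $t$, and in neither set otherwise. Put $\phi_u(t)=\E f_u(A,S)$ and
\[
\Delta_{uw}=\E\big[f_u(A-w,S+w)-f_u(A-w,S-w)\big]\geq 0\qquad(w\in W),
\]
with $\Delta_{uw}=0$ for $w\in Z$. If each $w\in W$ had its own parameter $t_w$, then $\E f_u$ would be affine in $t_w$ with slope $\Delta_{uw}$. Hence $\phi_u'(t)=\sum_w\Delta_{uw}$. We have $\sum_u\phi_u(0)=0$ and $\sum_u\phi_u(1/2)\leq k\,\E|Y|$, so by the mean value theorem we may fix $t$ such that
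\begin{equation}\label{eq:influence}
\sum_{u,w}\Delta_{uw}\leq 2k\,\E|Y|.
\end{equation}

Let $uw$ be an edge with $w\in W$, and let $B$ be the event that $w\in Y$ and $u\notin Y(A-w)$. Then
\begin{equation}\label{eq:pointwise}
\ind_{\{w\in Y\}}+f_w(A,S-u)\leq f_u(A-w,S+w)+k\ind_B.
\end{equation}
Indeed, the left-hand side is always at most $k$, and it is zero if $w\notin Y$. In the remaining case, $w\in Y$ and $u\in Y(A-w)$, and we can prefix the edge $uw$ to a path attaining $f_w(A,S-u)$.

By the definition of $\Delta$ and monotonicity,
\[
\E f_w(A,S-u)=\phi_w(t)-t\Delta_{wu},\qquad \E f_u(A-w,S+w)\leq\phi_u(t)+\Delta_{uw}.
\]
The event $B$ is independent of the event $w\notin A$, and if both hold then $uw$ enters $Y$. Taking expectations in \eqref{eq:pointwise} therefore gives
\[
\Prob(w\in Y)\leq \phi_u(t)-\phi_w(t)+\Delta_{uw}+t\Delta_{wu}+2k\,\Prob(uw\text{ enters }Y).
\]
This also holds for edges with $w\in Z$, since then $\Prob(w\in Y)=\phi_w(t)=0$. Now sum over all edges. The left-hand sides add up to $\E\vol(Y)$, the $\phi$-terms cancel because $G$ is Eulerian, and the $\Delta$-terms contribute at most $3k\,\E|Y|$ by \eqref{eq:influence}. Finally, an edge entering $Y$ either leaves $Z$ or enters $Z\cup Y$, so there are at most $\partial(Z)+\partial(Z\cup Y)$ such edges.
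\end{proof}

\section{Concluding remarks}

Both arguments use the fact that a long path has to be joined to $v$ at one end only, and we have not reproved the theorem of Bai and Wu on cycles. It would be interesting to find a similarly short proof of Conjecture~\ref{con:cycle}.

We made no attempt to optimise the constant in Theorem~\ref{thm:linear}. The complete digraph on $d+1$ vertices shows that one cannot guarantee length greater than $d$. We do not know whether length $d$ can always be achieved from a prescribed vertex.

\begin{thebibliography}{99}

\bibitem{BW} H. Bai and X. Wu, A proof of the Bollob\'as--Scott conjecture on heavy cycles, arXiv:2612.21974, 2026.

\bibitem{BS96} B. Bollob\'as and A. D. Scott, A proof of a conjecture of Bondy concerning paths in weighted digraphs, \emph{J. Combin. Theory Ser. B} \textbf{66} (1996), 283--292.

\bibitem{EG59} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{10} (1959), 337--356.

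\bibitem{Ham} J. M. Hammersley, A few seedlings of research, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 1, 1972, 345--394.

\bibitem{HMSSY} H. Huang, J. Ma, A. Shapira, B. Sudakov and R. Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, \emph{Combin. Probab. Comput.} \textbf{22} (2013), 859--873.

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon, Long directed paths in Eulerian digraphs, arXiv:2101.11601, 2021.

\bibitem{KLM} C. Knierim, M. Larcher and A. Martinsson, Note on long paths in Eulerian digraphs, \emph{Electron. J. Combin.} \textbf{28}(2) (2021), P2.37.

\bibitem{LP} V. Lifschitz and B. Pittel, The number of increasing subsequences of the random permutation, \emph{J. Combin. Theory Ser. A} \textbf{31} (1981), 1--20.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, Erd\H os--S\'os for digraphs, arXiv:2609.10987, 2026.

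\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H os--S\'os Conjecture, arXiv:2609.15893, 2026.

\end{thebibliography}

\end{document}
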